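\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Baire}{{\mathbb{N}^\mathbb{N}}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\ON}{\mathcal{O}(\mathbb{N})}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\BX}{\mathcal{B}_\mathbf{X}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\up}{{\uparrow}}
\newcommand{\boldp}{\boldsymbol{\Pi}}
\newcommand{\dom}{\operatorname{dom}}

\title{Overt choice without games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of de Brecht, Pauly and Schr\"oder that,
among countably-based $T_1$-spaces, continuity of overt choice characterizes the
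quasi-Polish ones. From a continuous choice function we read off an explicit
$\boldp^0_2$-definition of the space, so that the Choquet game and the
completeness theorem for it are no longer needed. The argument inspects the
choice function only on finite sets and on the whole space. The opposite
implication, including its computable version, is also proved directly from the
$\Pi^0_2$-definition.
\end{abstract}

\section{Introduction}
Suppose that a non-empty closed set is described to us by a list of the basic
open sets that it meets. In which spaces can we turn such a list into a point of
the set? This task is called \emph{overt choice}. The obvious method is to follow
smaller and smaller open sets from the list, and it relies on the space being
complete. De Brecht, Pauly and Schr\"oder \cite{overt} showed that no other
method can do better: a countably-based $T_1$-space has continuous overt choice
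exactly when it is quasi-Polish.

Their theorem belongs to both computable and classical topology. It comes with an
effective version of the positive direction, which extends a result of Brattka
and Presser \cite{presser} on computable Polish spaces. It also carries Michael's
zero-dimensional selection theorem \cite{michael}, and the converse due to van
Mill, Pelant and Pol \cite{vanmill}, from separable metrizable spaces to
countably-based $T_1$-spaces.

The substantial direction is the one from choice to completeness. The proof in
\cite{overt}, which is the only one we know of in this generality, has two
stages. First, a realizer of overt choice is turned into a winning strategy in
the convergent strong Choquet game \cite{dorais}. The strategy records the
opponent's earlier points and maintains five invariants. Second, one invokes the
characterization of quasi-Polish spaces by that game, a separate theorem from
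\cite{debrecht} whose proof was completed in \cite{chen}.

\paragraph*{Our contributions}
We replace both stages by a direct argument of about a page. To each finite input
word we assign an open set, the intersection of certain entries of the word. One
extension property of these sets (Lemma~\ref{lem:extension}) yields a
$\boldp^0_2$-definition of the space (Theorem~\ref{theo:converse}).

We keep one idea from \cite{overt}: a realizer can be forced to return $x$ by
presenting a finite set whose other points it has already excluded. The
simplification comes from two changes. The finite set is chosen afresh from the
current word, so that there is no history to maintain. Moreover, the input
produced in the limit is always a name of the whole space, so that it is valid as
soon as every non-empty basic open set has been listed.

For the positive direction, \cite{overt} works with a presentation of the space by
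rounded ideals. We use the standard Baire category construction instead, which
needs no change of presentation (Theorem~\ref{theo:computable}). Together these
give the full theorem (Corollary~\ref{corr:main}). The further results of
\cite{overt}, on Weihrauch degrees and CoPolish spaces, are not our subject.

\section{Background on quasi-Polish spaces and overt choice}

\subsection{Quasi-Polish spaces}
Let $\ON$ be the powerset of $\NN$ with the Scott topology. It has the countable
basis
\[
 \BB = \{\up s \mid s \subseteq \NN \text{ finite}\},
 \qquad \up s = \{y \subseteq \NN \mid s \subseteq y\}.
\]
A $T_0$-space with a basis $(G_n)_{n \in \NN}$ embeds into $\ON$ via
$x \mapsto \{n \mid x \in G_n\}$. We therefore take all our spaces $\XX$ to be
subspaces of $\ON$.

\begin{definition}
A subset of $\ON$ is $\boldp^0_2$ if it consists of the points $y$ satisfying
countably many implications $y \in U_i \Rightarrow y \in V_i$, with $U_i$ and
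$V_i$ open. It is $\Pi^0_2$ if the $U_i$ and $V_i$ can be taken to be unions of
uniformly c.e.\ families of basic open sets. A space is \emph{quasi-Polish} if it
is homeomorphic to a $\boldp^0_2$-subspace of $\ON$, and \emph{precomputably
quasi-Polish} if it is computably isomorphic to a $\Pi^0_2$-subspace of $\ON$.
\end{definition}

This is the definition of quasi-Polish spaces used in \cite{chen}. By
\cite[Theorem 24]{debrecht} it describes exactly the countably-based completely
quasi-metrizable spaces; quasi-metrics will play no role here. The effective
notion is that of \cite{overt}, see also Remark~\ref{rem:definitions}.

\subsection{Overt choice}
We use the standard representations, as in \cite{overt}, and refer to
\cite{pauly} for the general theory. A name of a point $x \in \XX$ is an
enumeration of $x \subseteq \NN$, with pauses allowed. A \emph{name} of a
non-empty closed subset $A$ of $\XX$ is a sequence $p \in \BB^\NN$ whose entries
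are exactly the basic open sets meeting $A$, with repetitions allowed. We identify
$\BB^\NN$ with $\Baire$ by coding finite sets.

\begin{definition}
\emph{Overt choice} $\VC_\XX$ is computable (respectively continuous) if some
computable (respectively continuous) function maps each name of a non-empty
closed set $A \subseteq \XX$ to a name of a point of $A$. Such a function is a
\emph{realizer} of $\VC_\XX$.
\end{definition}

These two properties are invariant under computable isomorphisms and
homeomorphisms, respectively. The chosen point may depend on the name of $A$.

Write $\BX$ for the set of those $B \in \BB$ that meet $\XX$, and $\BX^*$ for the
countable set of finite words over $\BX$. Two facts are immediate from the
definition of names. A word extends to a name of $A$ whenever each of its entries
meets $A$. A sequence over $\BX$ is a name of $\XX$ whenever each member of $\BX$
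occurs in it.

\section{Overt choice and quasi-Polish spaces}

\subsection{Computing a point from overt information}
We begin with the positive direction. The construction is the familiar one behind
the Baire category theorem for $\ON$, see \cite{heckmann} and
\cite[Section 7]{chen}. For closely related effective statements on overt
$\Pi^0_2$-sets, see \cite[Section 3]{hrss}.

\begin{theorem}[\cite{overt}]
\label{theo:computable}
If $\XX$ is precomputably quasi-Polish, then $\VC_\XX$ is computable.
\end{theorem}

\begin{proof}
We may assume that $\XX$ is a $\Pi^0_2$-subspace of $\ON$. Splitting the premises
into basic open sets, and padding with trivial implications, we can define $\XX$
by a computable list of implications
\[
 s_k \subseteq y \ \Rightarrow\ y \in V_k \qquad (k \in \NN),
\]
where $s_k$ is finite and $V_k$ is given as a c.e.\ union of basic open sets. We
arrange that each implication is listed infinitely often.

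Given a name $p$ of $A$, we compute finite sets
$\emptyset = t_0 \subseteq t_1 \subseteq \cdots$ such that each $\up t_k$ meets
$A$. If $s_k \nsubseteq t_k$, let $t_{k+1} = t_k$. Otherwise, search the
enumeration of $V_k$ for some $\up u$ such that $\up(t_k \cup u)$ occurs in $p$,
and let $t_{k+1} = t_k \cup u$. The search succeeds, because any point of
$A \cap \up t_k$ lies in $\XX$ and contains $s_k$, and hence lies in $V_k$.

We enumerate $x = \bigcup_k t_k$. If $x$ satisfies the premise of an implication,
then so does $t_k$ for all large $k$, and a later occurrence of that implication
secures its conclusion. Thus $x \in \XX$. Every neighbourhood of $x$ includes
some $\up t_k$, and so meets $A$. As $A$ is closed in $\XX$, we have $x \in A$.
\end{proof}

\begin{remark}
\label{rem:definitions}
Two further descriptions of precomputable quasi-Polish spaces are shown to be
equivalent to ours in \cite{overt}. Theorem~\ref{theo:computable} applies to both
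without that equivalence. The first is as the space of rounded ideals of a c.e.\
transitive relation, which is a $\Pi^0_2$-subspace of $\ON$ by its definition.
The second provides a representation $\delta$ with $\Pi^0_2$-domain for which the
sets $\delta[w\Baire]$, $w \in \NN^*$, are uniformly effectively open. A cylinder
$w\Baire$ meets $\delta^{-1}(A)$ iff $\delta[w\Baire]$ meets $A$, so we can compute
a name of the closed subset $\delta^{-1}(A)$ of $\dom(\delta)$. Passing to graphs
makes $\dom(\delta)$ a $\Pi^0_2$-subspace of $\ON$, and the theorem returns an
element of $\delta^{-1}(A)$.
\end{remark}

\subsection{Completeness from continuity of overt choice}
Let $\XX \subseteq \ON$ be a non-empty $T_1$-space. Its finite subsets are closed.
Let $D$ be the set of all names of non-empty finite subsets of $\XX$, together
with all names of $\XX$. A \emph{choice function} is a map $f : D \to \XX$ such
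that $f(p)$ belongs to the set named by $p$. A continuous realizer of $\VC_\XX$
gives a continuous choice function, by taking the point that its output names.

Fix a continuous choice function $f$. For $\sigma \in \BX^*$, let
\[
 P_\sigma = \{f(p) \mid p \in D \text{ extends } \sigma\}
\]
be the set of answers that are still possible after reading $\sigma$. These sets
shrink as $\sigma$ grows. Continuity says that each neighbourhood of $f(p)$
includes $P_\sigma$ for all sufficiently long prefixes $\sigma$ of $p$.

\begin{definition}
An entry $C$ of $\sigma$ is \emph{critical} for $\sigma$ if
$C \cap \XX \subseteq P_\sigma$. Let $U_\sigma$ be the intersection of the
critical entries of $\sigma$, with $U_\sigma = \ON$ if there are none.
\end{definition}

As a finite intersection of basic open sets, $U_\sigma$ is open in $\ON$.

\begin{lemma}
\label{lem:extension}
Let $\sigma \in \BX^*$ and $x \in U_\sigma \cap \XX$.
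\begin{enumerate}
\item $x \in P_\sigma$.
\item For every neighbourhood $W$ of $x$ in $\XX$ and every $B \in \BX$, there is
a proper extension $\tau \in \BX^*$ of $\sigma$, ending in $B$, such that
$P_\tau \subseteq W$ and $x \in U_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
From each non-critical entry of $\sigma$ pick a point of
$\XX \setminus P_\sigma$, and let $F$ be the finite set of these points. The
critical entries contain $x$. So every entry meets $F \cup \{x\}$, and $\sigma$
extends to a name $p$ of this set. Since $f(p) \in P_\sigma$ and
$F \cap P_\sigma = \emptyset$, we have $f(p) = x$. This proves (1).

For (2), we may assume that
\begin{equation}
 B \cap \XX \subseteq W \ \Rightarrow\ x \in B. \tag{$*$}
\end{equation}
Indeed, if $x \notin B$, we remove one point of $B \cap \XX$ from $W$, which
leaves a neighbourhood of $x$ because $\XX$ is $T_1$. By continuity, $p$ has a
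prefix $\rho$ extending $\sigma$ with $P_\rho \subseteq W$. Let $\tau$ be $\rho$
followed by $B$, so that $P_\tau \subseteq P_\sigma \cap W$.

Let $C$ be critical for $\tau$. Then $C \cap \XX \subseteq P_\sigma \cap W$. If
$C = B$, then $x \in C$ by $(*)$. Otherwise $C$ occurs in $p$, and so meets
$F \cup \{x\}$. It misses $F$, as $F \subseteq \XX \setminus P_\sigma$, so again
$x \in C$. Hence $x \in U_\tau$.
\end{proof}

\begin{theorem}
\label{theo:converse}
A non-empty $T_1$-subspace $\XX$ of $\ON$ with a continuous choice function is
$\boldp^0_2$ in $\ON$.
\end{theorem}

\begin{proof}
For $\sigma \in \BX^*$, $V \in \BB$ and $B \in \BX$, consider the following
conditions on $y \in \ON$:
\begin{align}
 y \in U_\sigma \ &\Rightarrow\ y \in V,
   \quad\text{imposed whenever } P_\sigma \subseteq V; \tag{a}\\
 y \in U_\sigma \cap V \ &\Rightarrow\ y \in
   \bigcup \{U_\tau \mid \tau \text{ properly extends } \sigma,
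   \text{ ends in } B, \text{ and } P_\tau \subseteq V\}. \tag{b}
\end{align}
These are countably many implications between open sets. By
Lemma~\ref{lem:extension}, every point of $\XX$ satisfies them.

Conversely, let $y \in \ON$ satisfy them. List the basic neighbourhoods of $y$ as
$(V_k)_{k \in \NN}$ and the members of $\BX$ as $(B_k)_{k \in \NN}$. Let
$\sigma_0$ be the empty word, so that $y \in U_{\sigma_0}$. Given $\sigma_k$ with
$y \in U_{\sigma_k}$, condition (b) provides a proper extension $\sigma_{k+1}$,
ending in $B_k$, with $P_{\sigma_{k+1}} \subseteq V_k$ and
$y \in U_{\sigma_{k+1}}$.

The limit $p$ of these words contains every $B_k$, and is thus a name of $\XX$.
Put $x = f(p)$. Each basic neighbourhood $V_k$ of $y$ contains $x$, since
$x \in P_{\sigma_{k+1}}$. Each basic neighbourhood of $x$ includes some
$P_{\sigma_k}$ by continuity, and therefore contains $y$ by (a). Hence
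$y = x \in \XX$.
\end{proof}

\begin{corollary}[de Brecht, Pauly and Schr\"oder \cite{overt}]
\label{corr:main}
Let $\XX$ be a countably-based $T_1$-space. Then $\VC_\XX$ is continuous exactly
when $\XX$ is quasi-Polish.
\end{corollary}

\begin{proof}
Both properties hold for the empty space, so let $\XX$ be non-empty. If $\VC_\XX$
is continuous, apply Theorem~\ref{theo:converse}. For the other direction, every
$\boldp^0_2$-set is $\Pi^0_2$ relative to some oracle. Run with that oracle, the
algorithm of Theorem~\ref{theo:computable} is a continuous realizer.
\end{proof}

\subsection{Selections and strategies}
The proof of the theorem is complete. We close with two by-products, which relate
it to the earlier work.

A set-valued map $\varphi$ is \emph{lower semicontinuous} if
$\{z \mid \varphi(z) \cap U \neq \emptyset\}$ is open for each open $U$. That
selections for such maps force a metrizable space to be complete was shown in
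\cite{vanmill}. A related result for Vietoris hyperspaces of regular spaces is due
to Gutev \cite{gutev}. Since Theorem~\ref{theo:converse} uses so few closed sets,
in our setting a small class of maps already detects completeness.

\begin{corollary}
For a countably-based $T_1$-space $\XX$, the following are equivalent:
\begin{enumerate}
\item $\XX$ is quasi-Polish.
\item Every lower semicontinuous map from a subspace of $\Baire$ to the non-empty
closed subsets of $\XX$ has a continuous selection.
\item The same holds for those maps each of whose values is finite or equal to
$\XX$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1), and let $\varphi$ be a map as in (2), with domain $Z$. Enumerate
$\NN^* \times \BB$ as $(w_k, C_k)_{k \in \NN}$. For $z \in Z$, put $p_z(k) = C_k$
if $z$ extends $w_k$ and $C_k$ meets $\varphi(z')$ for every $z' \in Z$ extending
$w_k$. Put $p_z(k) = \up\emptyset$ otherwise. Then $z \mapsto p_z$ is continuous,
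and $p_z$ is a name of $\varphi(z)$ by lower semicontinuity. Applying a continuous
realizer of $\VC_\XX$ gives (2). Clearly (2) implies (3).

Assume (3), with $\XX$ non-empty. The map sending $p \in D$ to the set that it
names is lower semicontinuous, and a selection for it is a choice function. So
Theorem~\ref{theo:converse} gives (1).
\end{proof}

\begin{remark}
Lemma~\ref{lem:extension} also yields a winning strategy of the kind sought in
\cite{overt}. In round $k$ of the convergent strong Choquet game on $\XX$,
Player~I plays a point $x_k$ and an open set $G_k \ni x_k$ inside Player~II's
previous move. Starting with the empty word $\sigma_0$, Player~II applies the
lemma to $\sigma_k$, $x_k$, $G_k$ and the $k$-th member of $\BX$ to obtain
$\sigma_{k+1}$, and replies with $H_k = U_{\sigma_{k+1}} \cap \XX$. This is legal,
as $x_k \in H_k \subseteq P_{\sigma_{k+1}} \subseteq G_k$. The limit $p$ of the
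words names $\XX$, and $P_{\sigma_{k+2}} \subseteq H_k \subseteq P_{\sigma_{k+1}}$.
So the $H_k$ form a neighbourhood basis of $f(p)$, which is the winning
condition.
\end{remark}

\begin{thebibliography}{99}

\bibitem{presser}
V.~Brattka and G.~Presser.
Computability on subsets of metric spaces.
\emph{Theoretical Computer Science} 305 (2003), 43--76.

\bibitem{debrecht}
M.~de Brecht.
Quasi-Polish spaces.
\emph{Annals of Pure and Applied Logic} 164 (2013), 356--381.

\bibitem{overt}
M.~de Brecht, A.~Pauly and M.~Schr\"oder.
Overt choice.
\emph{Computability} 9 (2020), 169--191. arXiv:1902.05926.

\bibitem{chen}
R.~Chen.
Notes on quasi-Polish spaces.
arXiv:1809.07440, 2018.

\bibitem{dorais}
F.~G.~Dorais and C.~Mummert.
Stationary and convergent strategies in Choquet games.
\emph{Fundamenta Mathematicae} 209 (2010), 59--79.

\bibitem{gutev}
V.~Gutev.
Usco sections and Choquet-completeness.
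\emph{Fundamenta Mathematicae} 242 (2018), 93--102.

\bibitem{heckmann}
R.~Heckmann.
Spatiality of countably presentable locales (proved with the Baire category
theorem).
\emph{Mathematical Structures in Computer Science} 25 (2015), 1607--1625.

\bibitem{hrss}
M.~Hoyrup, C.~Rojas, V.~Selivanov and D.~M.~Stull.
Computability on quasi-Polish spaces.
arXiv:1903.02979, 2019.

\bibitem{michael}
E.~Michael.
Selected selection theorems.
\emph{American Mathematical Monthly} 63 (1956), 233--238.

\bibitem{vanmill}
J.~van Mill, J.~Pelant and R.~Pol.
Selections that characterize topological completeness.
\emph{Fundamenta Mathematicae} 149 (1996), 127--141.

\bibitem{pauly}
A.~Pauly.
On the topological aspects of the theory of represented spaces.
\emph{Computability} 5 (2016), 159--180.

\end{thebibliography}
\end{document}
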